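\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{alg}{The algorithm}

\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\Var{\textup{Var}}
\def\Cov{\textup{Cov}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Quenched Voronoi percolation from annealed estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, in critical Voronoi percolation on $n$ random points in a square, the crossing probability given the points converges to $1/2$ at a polynomial rate. This is a theorem of Ahlberg, Griffiths, Morris and Tassion, which settled a conjecture of Benjamini, Kalai and Schramm. The proof uses no quenched crossing estimate. Its two ingredients are a bound on the variance of a quenched probability in terms of an annealed revealment, and a folding argument that deals with the boundary of the square.
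\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much does partial knowledge of a percolation configuration say about the existence of a crossing? Questions of this kind go back to the work of Benjamini, Kalai and Schramm~\cite{BKS} on \emph{noise sensitivity}. One of their conjectures concerns Voronoi percolation, in which a random tiling is coloured at random, and asserts that the uncoloured tiling says almost nothing. It was proved by Ahlberg, Griffiths, Morris and Tassion~\cite{AGMT}. The purpose of this paper is to give a simpler proof of their theorem.

Let $R$ be a closed rectangle with sides parallel to the axes, and let $\eta$ consist of $n$ independent uniform points of $R$. The \emph{Voronoi cell} of $u \in \eta$ is
$$C(u) \, = \, \big\{ z \in R \,:\, |z-u| \le |z-v| \textup{ for all } v \in \eta \big\},$$
where $|\cdot|$ is the Euclidean norm. Choose $\omega \colon \eta \to \{-1,1\}$ uniformly, and call $u$ and its cell red if $\omega(u) = 1$, and blue otherwise. Let $H_R$ be the event that some path in $R$ joins the left side to the right side without meeting a blue cell. For the square $S = [0,1]^2$, planar duality and symmetry give $\Pr(H_S) = 1/2$.

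\begin{thm}[Ahlberg, Griffiths, Morris and Tassion]\label{thm:main}
There is a constant $c > 0$ such that, for every large enough $n$,
$$\Pr\Big( \big| \Pr( H_S \,|\, \eta ) - 1/2 \big| \le n^{-c} \Big) \, \ge \, 1 - n^{-c}.$$
\end{thm}

The proof in~\cite{AGMT} fixes $\eta$ and explores the colours. It needs a one-arm estimate that holds, given $\eta$, at all points at once, and most of the work goes into obtaining one. This involves a quenched box-crossing estimate, proved by colour-switching and a BK inequality derived from Reimer's theorem, and a separate version for the half-plane, proved by an analysis of three-arm events. The later concentration results known to us rest on the same estimates. Ahlberg, de la Riva and Griffiths~\cite{ARG} use them to start an induction that gives stronger tail bounds. Vanneuville~\cite{V} builds on them to treat arm events, and his results are used in turn in~\cite{O} for crossings of polygons.

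We will avoid all of these estimates by exploring positions and colours together. Our main inequality (see Theorem~\ref{thm:var}) says that if $H$ is an increasing event, then
\begin{equation}\label{eq:intro}
\Var\Big( \Pr( H \,|\, \eta ) \Big) \, \le \, 10\, \delta^{1/6},
\end{equation}
where $\delta$ is the \emph{annealed} revealment, in the Poisson model, of any algorithm that determines $H$. The reason is as follows. The indicator $f$ of $H$ is noise sensitive when $\delta$ is small, whereas $q = \Pr(H \,|\, \eta)$ is always noise stable, by Bessel's inequality. So $f$ and $q$ are nearly uncorrelated. But $\Cov(f,q) = \Var(q)$.

Bounding $\delta$ requires only an annealed one-arm estimate. Away from $\partial R$ this comes from Tassion's box-crossing theorem in the plane~\cite{T}, on which~\cite{AGMT} also relies. Near $\partial R$, a blue circuit of the planar model may use points outside $R$, and we reflect these into $R$. A shortest barrier uses at most two reflected points, so doing without them costs only a constant factor in probability.

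Several of our steps are borrowed. The principle that sensitive and stable functions are nearly orthogonal is from~\cite{BKS}. The estimate~\eqref{eq:SS} below and its proof are due to Schramm and Steif~\cite{SS}; for product and Poisson spaces see Last, Peccati and Yogeshwaran~\cite{LPY}. The comparison of deleting a point with recolouring it, in Lemma~\ref{lem:bessel}, is from~\cite[Section~2]{AGMT}. Our algorithm is a variant of the one with which Ahlberg and Baldasso~\cite{AB} proved annealed noise sensitivity. We prove what we need of all this, and the only substantial results we quote are Tassion's theorem and the Poincar\'e inequality for Poisson processes. To our knowledge,~\eqref{eq:intro} and the folding argument are new. We do not reprove the quenched noise sensitivity that~\cite{AGMT} obtains as a by-product.

The paper is arranged as follows. We prove~\eqref{eq:intro} in Section~\ref{sec:var} and the one-arm estimate in Section~\ref{sec:arm}. In Section~\ref{sec:proof} we combine them to obtain Theorem~\ref{thm:main}, and its analogue for every rectangle.

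\section{Variance and revealment}\label{sec:var}

From now on $R$ is a fixed rectangle, scaled to have area $1$. A \emph{configuration} is a coloured point set $\xi = (\eta,\omega)$. We keep $\Pr$ and $\Var$ for the model with $n$ points, and write $\Pr^*$ and $\Var^*$ when $\eta$ is a Poisson process of intensity $n$ on $R$, again coloured uniformly.

Let $X_1,\ldots,X_t$ be independent random variables. An \emph{algorithm} queries them one at a time. It chooses its next query, or decides to stop, as a function of the answers so far and of an independent random seed. Let $J$ be the set of indices queried, and let $\G$ be the $\sigma$-algebra generated by the seed, $J$ and $(X_i)_{i \in J}$. The algorithm \emph{determines} $f$ if $f$ is $\G$-measurable, and its \emph{revealment} is the maximum over $i$ of the probability that $i \in J$. In our application, $R$ is divided into finitely many rectangular \emph{tiles}, and $X_i$ is the Poisson configuration in the $i$th tile.

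Call a measurable $\{0,1\}$-valued function $f$ of the configuration \emph{increasing} if adding a red point never decreases it and adding a blue point never increases it. Its average over the colours is
$$q(\eta) \, = \, 2^{-|\eta|} \sum_{\omega} f(\eta,\omega).$$
Our aim in this section is the following bound.

\begin{thm}\label{thm:var}
Let $f$ be increasing. Suppose that, under $\Pr^*$, it is determined by an algorithm that queries tiles and has revealment $\delta > 0$. Then
$$\Var^*(q) \, \le \, \delta^{1/4} \qquad \text{and} \qquad \Var(q) \, \le \, 10\, \delta^{1/6}.$$
\end{thm}

The first of the two lemmas we need holds for any independent $X_1,\ldots,X_t$. Let $E_i$ denote integration over $X_i$ alone, let $\|\cdot\|$ be the $L^2$ norm, and define
$$\En(g) \, = \, \sum_{i=1}^t \| g - E_i g \|^2.$$

\begin{lemma}\label{lem:cov}
Let $f$ and $g$ be bounded functions of $X_1,\ldots,X_t$. If $f$ is $\{0,1\}$-valued and is determined by an algorithm with revealment $\delta > 0$, then
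$$\Cov(f,g) \, \le \, 2\, \delta^{1/4}\, \En(g)^{1/2}.$$
\end{lemma}

\begin{proof}
We use the Hoeffding decomposition $g = \sum_{A \subset [t]} g_A$, where
$$g_A \, = \, \prod_{i \in A} (1 - E_i) \prod_{i \notin A} E_i \; g.$$
The function $g_A$ depends only on $(X_i)_{i \in A}$, and $E_i g_A = 0$ for each $i \in A$. So the $g_A$ are orthogonal, and $g - E_i g = \sum_{A \ni i} g_A$. Setting $h_j = \sum_{|A| = j} g_A$, we get $\En(g) = \sum_{j} j \|h_j\|^2$.

For each $B \subset [t]$, the event $\{J = B\}$ depends only on the seed and $(X_i)_{i \in B}$. Hence, given $\G$, the unqueried variables are independent and have their original laws. Let $|A| = j \ge 1$. On the event $A \cap J = \emptyset$, the function $g_A$ therefore has conditional mean $0$ and conditional variance $\|g_A\|^2$. It is also conditionally orthogonal to every other $g_B$ with $|B| = j$, as one sees by integrating over $X_i$ for some $i \in A \setminus B$. Thus
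$$\Var( h_j \,|\, \G ) \, \ge \sum_{|A| = j,\; A \cap J = \emptyset} \|g_A\|^2.$$
A fixed set of size $j$ meets $J$ with probability at most $j\delta$, so
\begin{equation}\label{eq:SS}
\big\| \Ex[ h_j \,|\, \G ] \big\|^2 \, = \, \|h_j\|^2 - \Ex\big[ \Var( h_j \,|\, \G ) \big] \, \le \, j \delta\, \|h_j\|^2.
\end{equation}
Since $f$ is $\G$-measurable and $\|f\| \le 1$, this gives $\Ex[f h_j] \le \sqrt{j\delta}\, \|h_j\|$. By the Cauchy--Schwarz inequality, for every integer $K \ge 1$,
$$\Cov(f,g) \, \le \, \sum_{j=1}^K \sqrt{j\delta}\, \|h_j\| + \Big\| \sum_{j > K} h_j \Big\| \, \le \, \sqrt{K \delta\, \En(g)} + \sqrt{\frac{\En(g)}{K+1}}.$$
Now take $K = \lfloor \delta^{-1/2} \rfloor$.
\end{proof}

The second lemma says that one more point changes $q$ very little. Let $u_1,u_2,\ldots$ be independent uniform points of $R$, and set $q_m = q(\{u_1,\ldots,u_m\})$.

\begin{lemma}\label{lem:bessel}
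If $f$ is increasing, then $\| q_m - q_{m-1} \|^2 \le 1/(4m)$ for all $m \ge 1$.
\end{lemma}

\begin{proof}
Fix a finite set $\eta$ and $u \in \eta$, and let $q^{\pm}$ be the average of $f(\eta,\omega)$ over the colourings with $\omega(u) = \pm 1$. Then $q(\eta) = (q^+ + q^-)/2$, and $q^- \le q(\eta \setminus \{u\}) \le q^+$ because $f$ is increasing. Writing $\Ex_\omega$ for the average over colourings, we obtain
$$\big| q(\eta) - q(\eta \setminus \{u\}) \big| \, \le \, \frac{q^+ - q^-}{2} \, = \, \Ex_\omega\Big[ \big( f(\eta,\omega) - \tfrac12 \big)\, \omega(u) \Big].$$
The functions $\omega \mapsto \omega(u)$ are orthonormal, so Bessel's inequality gives
$$\sum_{u \in \eta} \big( q(\eta) - q(\eta \setminus \{u\}) \big)^2 \, \le \, \frac14.$$
For $\eta = \{u_1,\ldots,u_m\}$, each of the $m$ terms has expectation $\| q_m - q_{m-1} \|^2$.
\end{proof}

We also use the Poincar\'e inequality~\cite[Theorem~18.7]{LP}. It states that if $\pi$ is a Poisson process of intensity $n$ on a rectangle $Q$, and $F$ is bounded and measurable, then
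\begin{equation}\label{eq:poincare}
\Var\big( F(\pi) \big) \, \le \, n \int_Q \Ex\Big[ \big( F(\pi \cup \{x\}) - F(\pi) \big)^2 \Big] \, dx.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Realise the Poisson process as $\{u_1,\ldots,u_N\}$, where $N$ is an independent Poisson variable of mean $n$. Apply~\eqref{eq:poincare} to $q$ in each tile, conditionally on the other tiles, and sum. By Lemma~\ref{lem:bessel}, this gives
$$\En(q) \, \le \, n\, \Ex\big[ (q_{N+1} - q_N)^2 \big] \, \le \, \Ex\bigg[ \frac{n}{4(N+1)} \bigg] \, = \, \frac{1 - e^{-n}}{4}.$$
Since $q$ is the conditional expectation of $f$ given $\eta$, Lemma~\ref{lem:cov} now yields
$$\Var^*(q) \, = \, \Cov^*(f,q) \, \le \, \delta^{1/4}.$$

To pass to exactly $n$ points, let $\sigma_m \le 1$ be the standard deviation of $q_m$. By Lemma~\ref{lem:bessel} we have $|\sigma_m - \sigma_{m-1}| \le 1/(2\sqrt{m})$, and so $\sigma_m \ge \sigma_n/2$ whenever $n \le m \le n + \sigma_n \sqrt{n}$. There are at least $\sigma_n \sqrt{n}$ such integers $m$. As $n! \le e \sqrt{n}\, (n/e)^n$, each of them satisfies
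$$\Pr^*(N = m) \, = \, \frac{n^n e^{-n}}{n!} \prod_{i=1}^{m-n} \Big( 1 + \frac{i}{n} \Big)^{-1} \ge \, \frac{1}{e^2 \sqrt{n}}.$$
Conditioning on $N$, we conclude that $\delta^{1/4} \ge \Var^*(q) \ge \Ex[\sigma_N^2] \ge \sigma_n^3/(4e^2)$. Hence $\Var(q) = \sigma_n^2 \le 10\, \delta^{1/6}$.
\end{proof}

\section{The one-arm event in a rectangle: an annealed bound}\label{sec:arm}

In this section we work in the Poisson model. We assume that $n$ is large, and allow constants to depend on $R$. Put $k = \lceil n^{1/4} \rceil$, and take as tiles the closed rectangles of a regular $k \times k$ grid on $R$. Their diameter is $\rho = \Theta(n^{-1/4})$.

We will cut off the cells at radius $\rho$, so that distant regions are exactly independent. Write $\xi^+$ and $\xi^-$ for the sets of red and blue points of a configuration $\xi$. For \emph{every} $v \in \RR^2$, define the \emph{territory}
$$T_\xi(v) \, = \, \big\{ z \in \RR^2 \,:\, |z - v| \le \rho, \textup{ and } |z - v| \le |z - u| \textup{ for all } u \in \xi^+ \big\}.$$
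This set is compact and convex, contains $v$, and depends on $\xi$ only through $\xi^+$. The \emph{blue region} is $\B(\xi) = \bigcup_{v \in \xi^-} T_\xi(v)$. The following properties are immediate.
\begin{itemize}
\item[$(a)$] Whether $z \in \B(\xi)$ depends only on the points of $\xi$ within distance $\rho$ of $z$.
\item[$(b)$] If there is at least one such point, then $z \in \B(\xi)$ if and only if $z$ lies in a blue Voronoi cell.
\item[$(c)$] Adding a blue point can only enlarge $\B(\xi)$, and adding a red point can only shrink it.
\end{itemize}

Call a path \emph{clear} if it lies in $R \setminus \B(\xi)$. Let $\Ann(x,r,s)$ be the square annulus $\{ z : r \le \|z - x\|_\infty \le s \}$, and let $M(x,r,s)$ be the event that a clear path joins its inner and outer boundaries. The estimate we need is as follows.

\begin{prop}\label{prop:arm}
There is a constant $c > 0$ such that, for all large $n$ and all $x \in R$,
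$$\Pr^*\big( M(x, 3\rho, \sqrt{\rho}) \big) \, \le \, n^{-c}.$$
\end{prop}

We will show that a single annulus is blocked with probability bounded away from zero, treating separately the annuli far from $\partial R$ and those close to it.

\subsection{Annuli far from the boundary}

Our only input from percolation theory is the annealed box-crossing property in the plane, in its form for circuits~\cite[Theorem~3 and Corollary~1.3]{T}.

\begin{thm}[Tassion]\label{thm:tassion}
There is a constant $c_0 > 0$ with the following property. Colour uniformly the Voronoi cells of a Poisson process of intensity $1$ on $\RR^2$. For every $s \ge 1$, with probability at least $c_0$, the union of the blue cells contains a Jordan curve in $\Ann(0,s,2s)$ that surrounds the origin.
\end{thm}

Let $\Xi$ be a uniformly coloured Poisson process of intensity $n$ on $\RR^2$, and realise $\xi$ as its restriction to $R$. Let $O(x,s)$ be the event that $\B(\Xi)$ contains a Jordan curve in $\Ann(x,s,2s)$ that surrounds $x$.

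Suppose that $x \in R$ and $\rho \le s \le 5\sqrt{\rho}$. Then $\Ann(x,s,2s)$ lies in the $3 \times 3$ block $\widehat{R}$ of copies of $R$ that has $R$ at its centre. If each of the $9k^2$ tiles of $\widehat{R}$ contains a point of $\Xi$, then $(b)$ applies throughout $\widehat{R}$. So, by Theorem~\ref{thm:tassion} and scaling,
\begin{equation}\label{eq:circuit}
\Pr^*\big( O(x,s) \big) \, \ge \, c_0 - 9k^2 e^{-n/k^2} \, \ge \, c_0/2.
\end{equation}

\begin{lemma}\label{lem:far}
Let $x \in R$ and $2\rho \le r \le \sqrt{\rho}$. If $\|y - x\|_\infty > 3r$ for all $y \in \partial R$, then $\Pr^*\big( M(x,r,12r) \big) \le 1 - c_0/2$.
\end{lemma}

\begin{proof}
By $(a)$, the sets $\B(\xi)$ and $\B(\Xi)$ agree in $\Ann(x,r,2r)$. Hence $O(x,r)$ rules out $M(x,r,12r)$, and we may apply~\eqref{eq:circuit}.
\end{proof}

\subsection{Annuli close to the boundary}

We now come to the folding argument.

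\begin{lemma}\label{lem:near}
Let $x \in R$ and $2\rho \le r \le \sqrt{\rho}$. If $\|y - x\|_\infty \le 3r$ for some $y \in \partial R$, then $\Pr^*\big( M(x,r,12r) \big) \le 1 - c_0/162$.
\end{lemma}

\begin{proof}
Let $y'$ be a corner of $R$ farthest from $x$, and let $I_1$ and $I_2$ be the two closed arcs of $\partial R$ with endpoints $y$ and $y'$. We use planar duality in the following standard form: a compact subset of $R$ meets every path in $R$ from $y$ to $y'$ if and only if one of its connected components meets both $I_1$ and $I_2$.

Write $T = T_\xi$. Call a sequence $w_1,\ldots,w_m$ of points of $R$ a \emph{chain} if
\begin{itemize}
\item each of the sets $T(w_i) \cap R$ meets $\Ann(x,5r,10r)$;
\item $T(w_i) \cap T(w_{i+1}) \cap R \ne \emptyset$ for $1 \le i < m$;
\item $T(w_1)$ meets $I_1$, and $T(w_m)$ meets $I_2$.
\end{itemize}
Which sequences are chains depends only on $\xi^+$.

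\medskip
\noindent\textbf{Claim 1:} If $\xi^-$ contains a chain, then $M(x,r,12r)$ fails.

\begin{proof}[Proof of claim]
The set $F = \bigcup_i T(w_i) \cap R$ is compact and connected, lies in $\B(\xi)$, and meets $I_1$ and $I_2$. Territories have diameter at most $2\rho \le r$, so $F$ is disjoint from
$$\big\{ z \in R : \|z - x\|_\infty \le 3r \big\} \qquad \text{and} \qquad \big\{ z \in R : \|z - x\|_\infty \ge 12r \big\}.$$
Since $24r$ is less than either side length of $R$, these two sets are path-connected, and contain $y$ and $y'$ respectively. A clear path between them would thus extend to a path in $R \setminus F$ from $y$ to $y'$, contradicting duality.
\end{proof}

Let $\phi \colon \widehat{R} \to R$ be the folding map. It is the identity on $R$, and carries each of the eight outer copies onto $R$ by reflecting in the one or two side lines of $R$ that separate it from $R$. Considering each coordinate in turn, we see that $|z - \phi(v)| \le |z - v|$ for all $z \in R$. Therefore
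\begin{equation}\label{eq:fold}
T(v) \cap R \, \subset \, T(\phi(v)) \qquad \text{for all } v \in \widehat{R}.
\end{equation}
We fold in those outside blue points whose territories reach $R$. That is, we set
$$W = \big\{ v \in \RR^2 \setminus R : T(v) \cap R \ne \emptyset \big\}, \qquad Z = \phi(\Xi^- \cap W), \qquad Y = \xi^- \cup Z,$$
noting that $W \subset \widehat{R}$.

\medskip
\noindent\textbf{Claim 2:} If $O(x,5r)$ holds, then $Y$ contains a chain.

\begin{proof}[Proof of claim]
The curve $\gamma \subset \B(\Xi)$ given by $O(x,5r)$ separates $y$ from $y'$. By duality, some component $\gamma'$ of $\gamma \cap R$ meets both $I_1$ and $I_2$. Each $z \in \gamma'$ lies in $T_\Xi(v)$ for some $v \in \Xi^-$, and $T_\Xi(v) \subset T(v)$ because $\xi^+ \subset \Xi^+$. Either $v \in \xi^-$, or else $v \in W$ and $z \in T(\phi(v))$ by~\eqref{eq:fold}. So the connected set $\gamma'$ is covered by the finitely many closed sets $T(w) \cap \gamma'$ with $w \in Y$. The non-empty ones have a connected intersection graph, and a path in this graph from a set meeting $I_1$ to a set meeting $I_2$ gives a chain.
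\end{proof}

\noindent\textbf{Claim 3:} $\Pr^*( \xi^- \text{ contains a chain} ) \ge \frac{1}{81}\, \Pr^*( Y \text{ contains a chain} )$.

\begin{proof}[Proof of claim]
Condition on $\xi^+$, which fixes $T$ and $W$. Then $\xi^-$ and $Z$ are independent Poisson processes on $R$. The first has intensity $n/2$, and the second has intensity at most $8 \cdot n/2$ everywhere. Consequently, if we condition also on their union $Y$, the points of $Y$ belong to $\xi^-$ independently, each with probability at least $1/9$.

Suppose that $Y$ contains a chain, and choose a shortest one, $w_1,\ldots,w_m$, as a function of $\xi^+$ and $Y$. For $1 < i < m$, the territory $T(w_i)$ misses $\partial R = I_1 \cup I_2$, since otherwise $w_i,\ldots,w_m$ or $w_1,\ldots,w_i$ would be a shorter chain. On the other hand, the territory of every point of $Z$ meets $\partial R$. Indeed, for $v \in W$ the convex set $T(v)$ contains both $v \notin R$ and a point of $R$, so it meets $\partial R$, and by~\eqref{eq:fold} so does $T(\phi(v))$. It follows that $w_2,\ldots,w_{m-1} \in \xi^-$. With conditional probability at least $1/81$, the points $w_1$ and $w_m$ lie in $\xi^-$ as well.
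\end{proof}

By the three claims and~\eqref{eq:circuit}, the event $M(x,r,12r)$ fails with probability at least $\Pr^*\big( O(x,5r) \big)/81 \ge c_0/162$.
\end{proof}

\subsection{From one annulus to many}

The proposition now follows by independence.

\begin{proof}[Proof of Proposition~\ref{prop:arm}]
Put $r_j = 3\rho \cdot 30^j$, and consider the $\Theta(\log n)$ integers $j \ge 0$ with $12 r_j \le \sqrt{\rho}$. If $M(x,3\rho,\sqrt{\rho})$ holds, then so does $M(x,r_j,12r_j)$ for each of them. By $(a)$, the latter event depends only on the points of $\xi$ in $\Ann(x,r_j/2,13r_j)$. These annuli are disjoint, so the events are independent. Each has probability at most $1 - c_0/162$, by Lemmas~\ref{lem:far} and~\ref{lem:near}.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

We will prove the following version of Theorem~\ref{thm:main} for rectangles, which also appears in~\cite{AGMT}.

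\begin{thm}\label{thm:rectangle}
For each rectangle $R$ there is a constant $c > 0$ such that, for every large enough $n$,
$$\Pr\Big( \big| \Pr( H_R \,|\, \eta ) - \Pr( H_R ) \big| \ge n^{-c} \Big) \, \le \, n^{-c}.$$
\end{thm}

Let $f(\xi)$ be the indicator that a clear path joins the left and right sides of $R$. By $(c)$, this function is increasing. To \emph{inspect} a tile $Q$ will mean to query every tile at distance at most $\rho$ from $Q$. By $(a)$, doing so reveals $\B(\xi) \cap Q$.

\begin{alg}\leavevmode
\begin{itemize}
\item[1.] Choose a vertical segment $L$ from the bottom of $R$ to the top, with uniformly distributed horizontal position. Inspect every tile that meets $L$.
\item[2.] If a clear path that starts on $L$ and stays in the union of the inspected tiles touches an uninspected tile, inspect the first such tile in some fixed order. Repeat until there is none.
\end{itemize}
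\end{alg}

\begin{lemma}\label{lem:alg}
This algorithm determines $f$. There is a constant $c > 0$ such that its revealment under $\Pr^*$ is at most $n^{-c}$ for all large $n$.
\end{lemma}

\begin{proof}
When the algorithm stops, no clear path from $L$ touches an uninspected tile. Otherwise, as tiles are closed, the part of the path up to its first such contact would trigger step~2. Every left--right crossing meets $L$, so every clear crossing lies in the inspected tiles. Hence $f$ is determined.

Let $Q$ be a tile with centre $x$. If $Q$ is queried, then some inspected tile lies entirely within distance $3\rho$ of $x$. That tile either meets $L$ or is touched by a clear path from $L$. So either $L$ passes within distance $\sqrt{\rho}$ of $x$, which has probability $O(\sqrt{\rho}) = O(n^{-1/8})$, or $M(x,3\rho,\sqrt{\rho})$ holds. Proposition~\ref{prop:arm} completes the proof.
\end{proof}

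\begin{proof}[Proof of Theorem~\ref{thm:rectangle}]
Let $q$ be the average of $f$ over the colours, and let $\delta$ be the revealment of the algorithm. If every tile contains a point of $\eta$, then by $(b)$ the function $f(\eta,\cdot)$ is the indicator of $H_R$, and so $q(\eta) = \Pr(H_R \,|\, \eta)$. Some tile is empty with probability at most $k^2 (1 - k^{-2})^n \le k^2 e^{-n/k^2}$. By Theorem~\ref{thm:var} and Lemma~\ref{lem:alg}, it follows that
$$\Var\Big( \Pr( H_R \,|\, \eta ) \Big) \, \le \, 2\, \Var(q) + 2k^2 e^{-n/k^2} \, \le \, 20\, \delta^{1/6} + 2k^2 e^{-n/k^2} \, \le \, n^{-3c}$$
for some $c > 0$ and all large $n$. Now apply Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R = S$ in Theorem~\ref{thm:rectangle}, and use $\Pr(H_S) = 1/2$.
\end{proof}

\end{document}
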